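\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\ind}{\hspace*{5mm}}

\title{Approximately Counting Embeddings into Random Graphs:\\ A Short Proof for All Bounded-Degree Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_H(G)$ denote the number of subgraphs of $G$ isomorphic to $H$, where $H$ may be as large as $G$. F\"urer and Kasiviswanathan proved that $C_H(G)$ has a fully polynomial randomized approximation scheme for almost all $G$ when $H$ belongs to one of seven classes of bounded-degree graphs. Their proof constructs a special decomposition for each class and relies on Riordan's second moment theorem for spanning subgraphs. We give a short proof that needs neither ingredient and applies to every $H$ of bounded degree. Our estimator colors $H$ greedily, splits the vertices of $G$ at random, and embeds each color class into its own part. On a random graph, its output is a product of independent random variables, all but a constant number of which are binomial. The theorem follows from elementary bounds on the second moment and the inverse moment of this product.
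\end{abstract}

\section{Introduction}
An \emph{embedding} of a template graph $H$ into a base graph $G$ is an injection from the vertices of $H$ to those of $G$ that takes edges to edges. The subgraph of $G$ formed by the images of the vertices and edges of $H$ is a \emph{copy} of $H$. We want to estimate the number $C_H(G)$ of copies when both graphs are part of the input.

Exact counting is \#P-hard already for perfect matchings \cite{val}. For that template there is a fully polynomial randomized approximation scheme (fpras), due to Jerrum, Sinclair and Vigoda \cite{jsv} in bipartite graphs and announced recently for general graphs \cite{oai}. When $H$ is a Hamilton cycle, however, even deciding whether $C_H(G)>0$ is NP-complete. One therefore asks for a scheme that works for almost all base graphs. We use the model $\cG(n,p)$, in which each pair of $n$ vertices is an edge independently with a constant probability $p>0$. The case $p=1/2$ is the uniform distribution.

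The first results of this kind treated one template at a time. Jerrum and Sinclair \cite{js} and Frieze and Jerrum \cite{fj} dealt with perfect matchings, and Frieze and Suen \cite{fs} with directed Hamilton cycles. Rasmussen \cite{ras} gave a very simple estimator for both problems. Dixit and F\"urer \cite{df} later adapted it to cliques and clique covers.

F\"urer and Kasiviswanathan \cite{fk} obtained a general theorem, stated below as Corollary~\ref{cor:fk}. To our knowledge theirs is the only proof of it so far. It has three parts. First, they bound the second moment of a Rasmussen-type estimator when $H$ has an \emph{ordered bipartite decomposition} of bounded width. Second, they show that $C_H(G)$ is rarely far below its mean, using a theorem of Riordan \cite{rio} on random graphs with a fixed number of edges and a transfer to $\cG(n,p)$. Third, they construct the decomposition separately for each class of templates. Some restriction on $H$ is inherent in this route: they show that a triangle has no such decomposition, and that large square grids have none of bounded width.

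\subsection{Our Results and Techniques}
Like \cite{ras,fk}, we use importance sampling in the manner of Knuth \cite{knuth}: build an embedding by a sequence of uniform choices, and output the product of the numbers of options. The obstacle to analyzing this procedure is that different steps may inspect the same pair of vertices of $G$. In \cite{fk} this is prevented by the structure of $H$. We prevent it by restricting where each vertex may go. We color $H$ so that no vertex sees the same color twice in its closed neighborhood, and we reserve a random part of $G$ for each color. No pair is then inspected twice, so the numbers of options are independent.

Independence bounds the second moment of the output. It also bounds the first \emph{inverse} moment, which shows that a run rarely returns a small positive value. To make a zero output rare as well, we embed the last few vertices of each color together, by exhaustive search. Since the estimator is unbiased, a lower bound on its typical output is a lower bound on the count itself. This takes the place of Riordan's theorem.

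\begin{theorem}[Main Result]\label{thm:main}
Fix an integer $\Delta\ge1$ and a constant $p\in(0,1]$. There is an fpras for the number of copies of $H$ in $G\in\cG(n,p)$ that works for every graph $H$ of maximum degree at most $\Delta$.
\end{theorem}

Every class in the following list has bounded degree, so the main theorem of \cite{fk} is a special case.

\begin{corollary}[F\"urer and Kasiviswanathan \cite{fk}]\label{cor:fk}
For constant $p$, the number of copies of a connected graph $H$ in $G\in\cG(n,p)$ has an fpras if $H$ is any of the following: a graph of degree at most two; a bounded-degree tree; a grid of bounded length; a subdivision of a bounded-degree graph; a bounded-degree outerplanar graph with no $3$-cycle; a bounded-degree series-parallel graph with no $3$-cycle or $5$-cycle; or a bounded-degree planar graph of girth at least $16$.
\end{corollary}

A decomposition of width $w$ forces the maximum degree to be at most $2w$, so Theorem~\ref{thm:main} covers every template with a decomposition of bounded width. It also covers templates with no such decomposition, such as square grids and squares of Hamilton cycles.

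The ingredients of our proof have well-known sources. Coloring the square of $H$ and embedding each class into its own part of $G$ is the method by which Alon and F\"uredi \cite{af} proved the \emph{existence} of spanning subgraphs in random graphs. Within a class, our single-vertex steps and their second moment are those of Rasmussen's permanent estimator \cite{ras}. Randomizing the partition is in the spirit of color-coding \cite{ayz}, and our use of Hall's theorem is the standard argument going back to Erd\H{o}s and R\'enyi \cite{er}. What we add is their combination into one unbiased estimator, and the use of that estimator to bound the count from below.

\paragraph{Organization.} Section~\ref{sec:def} fixes the notation. Section~\ref{sec:algo} describes the estimator and contains the whole proof. Section~\ref{sec:concl} lists some questions.

\section{Definitions and Notation}\label{sec:def}
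\begin{definition}[fpras for Random Graphs]
Fix $\Delta$ and $p$. Consider a randomized algorithm that receives an $n$-vertex graph $G$, a graph $H$ with at most $n$ vertices and maximum degree at most $\Delta$, and $\epsilon\in(0,1)$, and that runs in time polynomial in $n$ and $\epsilon^{-1}$. Call $G$ \emph{good for $H$} if, for every $\epsilon$, the output lies between $(1-\epsilon)C_H(G)$ and $(1+\epsilon)C_H(G)$ with probability at least $3/4$. The algorithm is an \emph{fpras} if, for each $H$, a graph $G\in\cG(n,p)$ is good for $H$ with probability $1-o(1)$.
\end{definition}

All our $o(1)$ terms refer to $n\to\infty$ and depend only on $n$, $\Delta$ and $p$.

\paragraph{Graph Notation.} We write $V_F$ for the vertex set of a graph $F$, and $L_H(G)$ for the number of embeddings of $H$ into $G$. Then $C_H(G)=L_H(G)/\aut(H)$, where $\aut(H)$ is the number of automorphisms of $H$. For fixed $\Delta$, the number $\aut(H)$ can be computed in polynomial time by Luks's algorithm \cite{luks}. As in \cite{fk}, this result serves only to convert embeddings into copies, and it remains to estimate $L_H(G)$. If $H$ has $h<n$ vertices, adding $n-h$ isolated vertices multiplies $L_H(G)$ by $(n-h)!$. We may thus assume that $H$ has exactly $n$ vertices. Put
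\[
k=\Delta^2+1,\qquad q=p^{\Delta},\qquad t=\lceil\sqrt{\ln n}\,\rceil .
\]
We assume that $n$ is large enough that each of $k^2t$, $t!$ and $q^{-t}$ is at most $n$. The finitely many other values of $n$ are handled by brute force.

\paragraph{Randomization.} The symbols $\Pr_{\cA}$ and $\E_{\cA}$ refer to the random choices of the algorithm for a fixed $G$. Without a subscript, they refer to these choices and $G\in\cG(n,p)$ together. For a random variable $Y\ge0$, we let $Y^{*}=1/Y$ if $Y>0$, and $Y^{*}=0$ if $Y=0$.

\section{Approximation Scheme for Counting Copies}\label{sec:algo}
Say that two distinct vertices of $H$ \emph{conflict} if they are adjacent or have a common neighbor.

\begin{lemma}\label{lem:color}
In polynomial time, $V_H$ can be partitioned into classes $A_1,\dots,A_k$, each of size at least $t$, such that no class contains two conflicting vertices.
\end{lemma}
\begin{proof}
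A vertex conflicts with at most $\Delta^2=k-1$ others. Since $k^2t\le n$, we can greedily pick $kt$ vertices with no conflict among them. Put $t$ of these in each class. Then add the other vertices one by one, each to a class containing no vertex that conflicts with it.
\end{proof}

For $v\in A_c$, let $N^-(v)$ be the set of neighbors of $v$ in $A_1\cup\dots\cup A_{c-1}$. Cut each class into singletons followed by one set of size $t$, called its \emph{tail}. List all these sets, class by class from $A_1$ to $A_k$, as $V_1,\dots,V_\ell$.

\paragraph{Algorithm for Counting Embeddings.} The algorithm builds a bijection $\varphi\colon V_H\to V_G$, defining it on $V_i$ at stage $i$. A vertex $x$ of $G$ \emph{fits} $v\in V_i$ if $x$ is adjacent to $\varphi(u)$ for all $u\in N^-(v)$. Let $M=n!/(|A_1|!\cdots|A_k|!)$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}\underline{\textsc{Algorithm Split-and-Embed}$(G,H)$}\end{center}
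Choose uniformly one of the $M$ partitions $(B_1,\dots,B_k)$ of $V_G$ with $|B_c|=|A_c|$ for all $c$.\\
For $i=1,\dots,\ell$:\\
\ind Let $A_c$ be the class containing $V_i$, and let $R_i$ be the set of vertices of $B_c$ not yet used by $\varphi$.\\
\ind Let $X_i$ be the number of injections $V_i\to R_i$ that send each $v$ to a vertex that fits $v$.\\
\ind If $X_i>0$, extend $\varphi$ by one of these injections, chosen uniformly.\\
\ind If $X_i=0$, extend $\varphi$ by the lexicographically first injection $V_i\to R_i$.\\
Output $X=M\cdot X_1\cdots X_\ell$.
\end{minipage}}
\end{center}

We continue after a stage with $X_i=0$ only so that all the $X_i$ are defined. The size $r_i=|R_i|$ is not random: during class $A_c$ it takes the values $|A_c|,|A_c|-1,\dots,t+1$ at the single-vertex stages, and $t$ at the tail. A stage has at most $\max\{n,t!\}=n$ injections to try, so the running time is polynomial.

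\begin{lemma}\label{lem:unbiased}
For every graph $G$, we have $\E_{\cA}[X]=L_H(G)$.
\end{lemma}
\begin{proof}
Every edge of $H$ joins some $v$ to a vertex of $N^-(v)$, so a run with $X>0$ ends with an embedding. Conversely, an embedding $\psi$ is produced by exactly one sequence of choices: take $B_c=\psi(A_c)$ for all $c$, and the restriction of $\psi$ to $V_i$ at stage $i$. This run has probability $1/(MX_1\cdots X_\ell)$, which is the reciprocal of its output. So each embedding contributes $1$ to $\E_{\cA}[X]$.
\end{proof}

\subsection{FPRAS for Counting in Random Graphs}
From now on $G\in\cG(n,p)$. The next lemma is the reason for the coloring and the partition.

\begin{lemma}\label{lem:indep}
The variables $X_1,\dots,X_\ell$ are independent. If $V_i$ is a singleton, then $X_i$ has distribution $\Bin(r_i,\theta_i)$ for some $\theta_i\ge q$. If $V_i$ is a tail, then $X_i$ is distributed as the number of perfect matchings in a $t\times t$ bipartite graph whose edges appear independently, each with probability at least $q$.
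\end{lemma}
\begin{proof}
Stage $i$ accesses $G$ only by asking whether $\{\varphi(u),x\}$ is an edge, for the triples $(v,u,x)$ with $v\in V_i$, $u\in N^-(v)$ and $x\in R_i$. In any run, the pair determines the triple. Indeed, its endpoints lie in different parts. The endpoint in the later part, say $B_c$, is $x$. The other endpoint determines $u$, and $v$ is the only neighbor of $u$ in $A_c$. Hence no pair is queried twice, either within a stage or in different stages.

Condition on the history before stage $i$, that is, on the partition and all earlier answers and choices. The pairs to be queried at stage $i$ are now fixed, distinct and new. So the events ``$x$ fits $v$'', for $v\in V_i$ and $x\in R_i$, are independent and have probabilities $p^{|N^-(v)|}\ge q$. Thus $X_i$ has the stated distribution, and this distribution is the same for every history. Since the history determines $X_1,\dots,X_{i-1}$, independence follows.
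\end{proof}

Normalize by setting $\mu_i=\E[X_i]$, $Y_i=X_i/\mu_i$ and $Y=Y_1\cdots Y_\ell$. Then $Y$ is a fixed positive multiple of $X$.

\begin{lemma}\label{lem:moments}
Let $a=\lceil k(1+3/q)\rceil$. Then $\E[Y^2]\le n^a$, $\E[Y^{*}]\le n^a$ and $\Pr[Y=0]=o(1)$.
\end{lemma}
\begin{proof}
\emph{Single-vertex stages.} Write $r=r_i$ and $\theta=\theta_i$, so that $\mu_i=r\theta\ge rq$. We have $\Pr[X_i=0]\le(1-q)^r$ and $\E[X_i^2]\le\mu_i^2+\mu_i$. For $j=1,2$, summing the identity
\[
\frac{\Pr[\Bin(r,\theta)=m]}{(m+1)\cdots(m+j)}=\frac{\Pr[\Bin(r+j,\theta)=m+j]}{(r+1)\cdots(r+j)\,\theta^j}
\]
over $m\ge0$ gives $\E\bigl[\frac1{X_i+1}\bigr]\le\mu_i^{-1}$ and $\E\bigl[\frac1{(X_i+1)(X_i+2)}\bigr]\le\mu_i^{-2}$. Since $\frac1m\le\frac1{m+1}+\frac3{(m+1)(m+2)}$ for $m\ge1$, we get $\E[X_i^*]\le\mu_i^{-1}+3\mu_i^{-2}$. So both $\E[Y_i^2]$ and $\E[Y_i^*]$ are at most $1+3/(qr)$.

\emph{Tails.} Here $X_i\le t!$ and $t!\,q^t\le\mu_i\le t!$. Hence $Y_i\le q^{-t}\le n$ and $Y_i^*\le t!\le n$. As $\E[Y_i]=1$, both $\E[Y_i^2]$ and $\E[Y_i^*]$ are at most $n$. If there is no perfect matching, Hall's theorem gives nonempty sets on opposite sides, of sizes $j$ and $t+1-j\ge t/2$, with no edge between them. For each $j$ there are at most $2\binom tj\binom t{j-1}\le2t^{2j}$ choices of such sets. Since $t\to\infty$,
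\[
\Pr[X_i=0]\le2\sum_{j\ge1}\bigl(t^2(1-q)^{t/2}\bigr)^j=o(1).
\]

\emph{All stages together.} Each of the $k$ classes has one tail, and at most one single-vertex stage for each $r$ with $t<r\le n$. By independence, both $\E[Y^2]=\prod_i\E[Y_i^2]$ and $\E[Y^*]=\prod_i\E[Y_i^*]$ are at most
\[
\Bigl(n\prod_{r=2}^n\Bigl(1+\frac3{qr}\Bigr)\Bigr)^k\le\bigl(n\cdot n^{3/q}\bigr)^k\le n^a .
\]
Finally, $\Pr[Y=0]\le k\sum_{r>t}(1-q)^r+o(1)=o(1)$.
\end{proof}

The number of runs needed for a fixed $G$ is governed by the \emph{critical ratio} $\E_{\cA}[X^2]/\E_{\cA}[X]^2$.

\begin{proposition}\label{prop:ratio}
With probability $1-o(1)$, the graph $G\in\cG(n,p)$ satisfies $\E_{\cA}[X]>0$ and has critical ratio at most $4n^{3a+3}$.
\end{proposition}
\begin{proof}
We may replace $X$ by $Y$. By Lemma~\ref{lem:moments} and Markov's inequality,
\[
\delta:=\Pr[Y<n^{-a-1}]\le\Pr[Y=0]+\Pr[Y^*>n^{a+1}]\le\Pr[Y=0]+1/n=o(1).
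\]
Now apply Markov's inequality twice more, over the choice of $G$. With probability at least $1-2\delta$ we have $\Pr_{\cA}[Y<n^{-a-1}]\le1/2$, and therefore $\E_{\cA}[Y]\ge n^{-a-1}/2$. With probability at least $1-1/n$ we have $\E_{\cA}[Y^2]\le n^{a+1}$. These two bounds give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average $\lceil20n^{3a+3}\epsilon^{-2}\rceil$ independent runs of the algorithm. This takes polynomial time, because $a$ is a constant. Let $G$ be any graph satisfying the conclusion of Proposition~\ref{prop:ratio}, a condition that does not involve $\epsilon$. By Lemma~\ref{lem:unbiased} and Chebyshev's inequality, the average differs from $L_H(G)$ by more than $\epsilon L_H(G)$ with probability at most $1/5$.\footnote{The gap between $1/5$ and $1/4$ leaves room to simulate the uniform choices with fair coins by truncated rejection sampling.} Rescaling as in Section~\ref{sec:def} gives the required estimate of $C_H(G)$.
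\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}
A bound on the degree of the template is enough for approximate counting in dense random graphs, and no further structure is needed. The exponent in our running time is $O(\Delta^2p^{-\Delta})$, and we have made no attempt to reduce it. It would be interesting to have an exponent independent of $p$ and $\Delta$, as a step towards sparse base graphs and templates of growing degree. The question raised in \cite{fk} of a comparable result for arbitrary dense base graphs is not addressed by our argument, which depends on the independence of the edges of $G$.

\end{document}
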